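\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}

\newcommand\ex{\ensuremath{\mathrm{ex}}}
\newcommand\cF{{\mathcal F}}
\newcommand\tind{\tau_{\mathrm{ind}}}
\newcommand\tpart{\tau_{\mathrm{part}}}
\newcommand\PP{{\mathbb P}}

\title{On the phase transitions of degree powers in Tur\'an problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a family $\cF$ of $r$-uniform hypergraphs, $\ex_p(n,\cF)$ is the maximum sum of the $p$th powers of the degrees in an $\cF$-free hypergraph on $n$ vertices. If $\ex(n,\cF)=O(n^{r-1/p})$, then $\ex_p(n,\cF)=O(n^{p(r-1)}\log n)$. F\"uredi and K\"undgen for $r=2$, and Gao, Liu, Ma and Pikhurko for every $r$, conjectured that the logarithm can be omitted. We disprove this for all $r\ge2$ and $p>1$, using infinite families. Above this threshold, we show that $\ex_p(n,F)/\binom{n}{r-1}^p$ converges for every $r$-partite $F$. We determine the limit when $p$ also exceeds a second threshold, which is sharp up to an additive constant.
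\end{abstract}

\section{Introduction}

For a family $\cF$ of $r$-uniform hypergraphs ($r$-graphs), the Tur\'an number $\ex(n,\cF)$ is the maximum size of an $n$-vertex $r$-graph with no subgraph in $\cF$. The family is \textit{degenerate} if $\ex(n,\cF)=o(n^r)$. By a theorem of Erd\H os \cite{E}, this happens exactly when $\cF$ has an $r$-partite member. For most degenerate families, even the exponent of $\ex(n,\cF)$ is unknown.

Caro and Yuster \cite{CY} proposed maximizing $\sum_v d(v)^p$ in place of the number of edges. We write $\ex_p(n,\cF)$ for the maximum of this sum over $n$-vertex $\cF$-free $r$-graphs. For graphs and integer $p$, this is essentially the generalized Tur\'an problem \cite{AS} of counting stars $K_{1,p}$.

Degenerate families show a phase transition in $p$. If $\ex(n,\cF)=O(n^{r-1/q})$ with $q\ge1$, then
\[
\ex_p(n,\cF)=\begin{cases}
O(n^{1+p(r-1-1/q)}) & \text{if } 1<p<q,\\
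O(n^{p(r-1)}\log n) & \text{if } p=q,\\
O(n^{p(r-1)}) & \text{if } p>q.
\end{cases}
\]
F\"uredi and K\"undgen \cite{FK} proved this for monotone classes of graphs in 2006, and conjectured that the factor $\log n$ is unnecessary. Gao, Liu, Ma and Pikhurko \cite{GLMP} extended both the bounds and the conjecture to degenerate families of $r$-graphs. They verified the conjecture for $C_6$, for $\{C_4,C_6,\dots,C_{2k}\}$ with $p=k/(k-1)$, and for bipartite graphs whose degrees on one side are at most $p$.

Our first theorem disproves the conjecture for every uniformity and every exponent $p>1$. Given $r$ and $p$, let $\cF_C$ be the family of all $r$-graphs $F$ with more than $C|V(F)|^{r-1/p}$ edges. By definition, $\ex(n,\cF_C)\le Cn^{r-1/p}$ for every $n$. All logarithms without a base are natural.

\begin{thm}\label{crit}
Let $r\ge2$, $p>1$, $\beta=1-1/p$ and
\[M=\frac{(r-1+\beta)^{r-1+\beta}}{(r-1)^{r-1}\beta^\beta}.\]
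For every $\varepsilon>0$, if $C$ is sufficiently large, then for sufficiently large $n$ we have
\[1-\varepsilon\le\frac{\ex_p(n,\cF_C)}{(\beta MC)^p\,n^{p(r-1)}\log n}\le1+\varepsilon.\]
The upper bound holds for every $C>0$.
\end{thm}

If $\ex(n,\cF)\le Cn^{r-1/p}$ for all $n$, then every $\cF$-free $r$-graph is $\cF_C$-free. Thus the theorem also gives the best constant in the general bound as $C\to\infty$. The families $\cF_C$ are infinite. The conjecture as stated in \cite{GLMP} allows this, but we do not settle its restriction to a fixed finite family. We return to finite families in Section~3.

Let us turn to $p>q$ and to a single $r$-partite $r$-graph $F$ with at least one edge. A \textit{cross-cut} of $F$ is a vertex set that meets every edge in exactly one vertex, see \cite{FF}. Let $\tind(F)$ be the smallest size of a cross-cut, and let $\tpart(F)\ge\tind(F)$ be the smallest size of a class in an $r$-partition of $F$. Gao, Liu, Ma and Pikhurko \cite{GLMP} proved that
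\[\tind(F)-1-o(1)\le \ex_p(n,F)\Big/\binom{n}{r-1}^p\le\tpart(F)-1+o(1).\]
For graphs the two bounds agree, and Hu, Lan and Liu \cite{HLL} obtained exact results. For $r\ge3$ the bounds can be arbitrarily far apart.

We approach this gap with an idea of Gerbner \cite{G}, who found exactly solvable generalized Tur\'an problems by counting graphs with large parts. By convexity, the vertices of small degree in the degenerate part of the host graph then contribute only to the error term. The unknown degenerate Tur\'an number drops out, and it remains to study a bounded set of vertices. In hypergraphs, the links of these vertices satisfy a non-degenerate Tur\'an condition.

Let $K_r^{r-1}$ be the complete $(r-1)$-graph on $r$ vertices and let $\pi_r=\lim_{n\to\infty}\ex(n,K_r^{r-1})/\binom{n}{r-1}$. We have $\pi_3=1/2$ by Mantel's theorem, and $0<\pi_r\le1-1/r$ for every $r\ge 3$.

\begin{thm}\label{super}
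Let $r\ge3$, $p>q\ge1$, and let $F$ be an $r$-partite $r$-graph with $\ex(n,F)=O(n^{r-1/q})$, $\tind(F)=s$ and $\tpart(F)=t$. Then $\lambda_p(F)=\lim_{n\to\infty}\ex_p(n,F)/\binom{n}{r-1}^p$ exists, and
\[s-1\le\lambda_p(F)\le s-1+\max\left\{0,\ (t-s)\pi_r^p-\frac{\pi_r}{r-1}\right\}.\]
In particular, $\lambda_p(F)=s-1$ if $(r-1)(t-s)\pi_r^{p-1}\le1$.
\end{thm}

This gives the asymptotics of $\ex_p(n,F)$ for every $r$-partite $F$ and all sufficiently large $p$. One might expect $\lambda_p(F)=s-1$ in the whole range $p>q$, as for graphs. This is false.

\begin{thm}\label{example}
Let $r\ge3$, $k\ge1$ and $t=(r-1)k+2$. There is an $r$-partite $r$-graph $F$ with $\ex(n,F)=O(n^{r-1})$, $\tind(F)=r$ and $\tpart(F)=t$ such that $\lambda_p(F)\ge(t-1)\pi_r^p$ for every $p>1$. If $r=3$, then
\[\lambda_p(F)=\max\{2,\ (t-1)2^{-p}\}\quad\text{for every }p>1.\]
\end{thm}

For these hypergraphs, $\lambda_p(F)$ reaches $\tind(F)-1$ at $p=\log t/\log(1/\pi_r)+O_r(1)$. Hence the condition on $p$ at the end of Theorem~\ref{super} is sharp up to an additive constant depending only on $r$.

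\section{Proofs}

We need two classical theorems.

\begin{thm}[Erd\H os \cite{E}]\label{erdos}
For fixed $k$ and $h$, an $n$-vertex $k$-graph that contains no complete $k$-partite $k$-graph with parts of order $h$ has $O(n^{k-1/h^{k-1}})$ edges.
\end{thm}

\begin{thm}[Erd\H os and Simonovits \cite{ES}]\label{sat}
For every $r\ge3$ and $\varepsilon>0$ there is $\delta>0$ such that for large $n$, every $n$-vertex $(r-1)$-graph with at least $(\pi_r+\varepsilon)\binom n{r-1}$ edges contains at least $\delta n^r$ copies of $K_r^{r-1}$.
\end{thm}

We also use Chernoff's bounds. If $Z$ is a sum of independent indicator variables with mean $\mu$, then for $h>\mu$ and $0<\delta<1$ we have
\begin{equation}\label{chern}
\PP(Z\ge h)\le e^{-\mu}(e\mu/h)^h,\qquad \PP(Z\le(1-\delta)\mu)\le e^{-\delta^2\mu/2}.
\end{equation}
The first bound increases with $\mu$, so it is at most $e^{-\delta^2h/2}$ whenever $\mu\le(1-\delta)h$.

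The next lemma controls the largest degrees. It follows the sampling argument in \cite{GLMP}, but keeps track of the constant. We write $(y)_j=y(y-1)\cdots(y-j+1)$.

\begin{lemma}\label{deg}
Let $0\le\beta<1$ and let $G$ be an $n$-vertex $r$-graph in which, for every $m$, any $m$ vertices span at most $Cm^{r-1+\beta}$ edges. Let $d_1\ge\dots\ge d_n$ be its degrees and let $D(x)=d_1+\dots+d_x$.

\textup{(i)} If $y$ is an integer with $r-1\le y\le(n-x)/2$, then
\[D(x)\le C\,\frac{(x+y)^{r-1+\beta}}{(y)_{r-1}}\,n^{r-1}.\]

\textup{(ii)} There is $C'=C'(C,r)$ such that $d_x\le C'x^{\beta-1}n^{r-1}$ for every $x$.
\end{lemma}

\begin{proof}
Let $X$ consist of the $x$ vertices of largest degree, and let $Y$ be a uniformly random set of $y$ other vertices. An edge with $j\ge1$ vertices in $X$ lies inside $X\cup Y$ with probability $P_j=(y)_{r-j}/(n-x)_{r-j}$. Since $2y\le n-x$, we have $P_j\ge2^{j-1}P_1\ge jP_1$. Therefore the expected number of edges inside $X\cup Y$ is at least $P_1D(x)\ge D(x)(y)_{r-1}/n^{r-1}$. This proves (i).

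If $x\le n/(2r+1)$, we apply (i) with $y=rx$. As $(y)_{r-1}\ge x^{r-1}$, we get $D(x)\le C(r+1)^rx^\beta n^{r-1}$. For larger $x$ we have $D(x)\le rCn^{r-1+\beta}\le r(2r+1)Cx^\beta n^{r-1}$. Now (ii) follows from $d_x\le D(x)/x$.
\end{proof}

At the threshold, convexity shows that the best degree sequence allowed by Lemma~\ref{deg} has $d_i$ proportional to $i^{-1/p}$. We realize a long stretch of this sequence by a random hypergraph with prescribed expected degrees, as in the model of Chung and Lu \cite{CL}. Random bipartite graphs with many scales of degrees on one side were used for a different problem by Pyber, R\"odl and Szemer\'edi \cite{PRS}.

\begin{proof}[Proof of Theorem \ref{crit}]
Note that $r-1/p=r-1+\beta$ and $p(\beta-1)=-1$. Fix $\delta>0$ small compared to $\varepsilon$, $r$ and $p$.

We begin with the upper bound. Let $G$ be $\cF_C$-free, so that Lemma~\ref{deg} applies, and let $m=\lfloor\beta n/(2r+1)\rfloor$. For $1\le x\le m$, the choice $y=\lceil(r-1)x/\beta\rceil$ is allowed in part (i). With this choice, $(x+y)^{r-1+\beta}/(y)_{r-1}=(M+o(1))x^\beta$ as $x\to\infty$. Let $K=(1+\delta)CMn^{r-1}$. It follows that there is a constant $x_0$ such that
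\[D(x)\le Kx^\beta+x_0n^{r-1}\quad\text{for all }1\le x\le m.\]
The right-hand side equals $c_1+\dots+c_x$, where $c_1=K+x_0n^{r-1}$ and $c_i=K(i^\beta-(i-1)^\beta)$ for $i\ge2$. The sequence $d_i^{p-1}$ is non-increasing, so summation by parts gives $\sum_{i\le m}d_i^p\le\sum_{i\le m}d_i^{p-1}c_i$. By H\"older's inequality and $c_i\le\beta K(i-1)^{\beta-1}$ for $i\ge 2$, we obtain
\[\sum_{i\le m}d_i^p\le\sum_{i\le m}c_i^p\le(\beta K)^p\log n+O(n^{p(r-1)}).\]
By part (ii), the other vertices contribute at most $(C')^pn^{p(r-1)}\sum_{m<i\le n}1/i=O(n^{p(r-1)})$. This proves the upper bound.

For the lower bound, assume that $C\ge\max\{4/\delta^2,4p/\delta\}$. Let $L$ be the set of integers $i$ with $n^\delta\le i\le\delta n$, and let $R=\{1,\dots,n\}\setminus L$. For $i\in L$ put
\[\theta_i=(1-\delta)(r-1)!\,\beta MC\,i^{-1/p}.\]
These numbers are $O(n^{-\delta/p})$, hence less than 1 for large $n$. For each $i\in L$ and each $(r-1)$-subset $e$ of $R$, we make $e\cup\{i\}$ an edge with probability $\theta_i$, independently of all other choices. Let $G$ be the resulting $r$-graph.

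\begin{clm}
With probability $1-o(1)$, $G$ is $\cF_C$-free.
\end{clm}

\begin{proof}[Proof of Claim]
Consider a set $U$ of $k\ge1$ vertices, with $x$ vertices in $L$ and $y$ in $R$. Let $Z$ be the number of edges inside $U$, let $\mu$ be its mean, and let $h=Ck^{r-1+\beta}$. We have $\sum_{i\in U\cap L}i^{\beta-1}\le\sum_{j=1}^xj^{\beta-1}\le x^\beta/\beta$. The weighted inequality of arithmetic and geometric means gives $Mx^\beta y^{r-1}\le(x+y)^{r-1+\beta}$. Hence
\[\mu=\binom y{r-1}\sum_{i\in U\cap L}\theta_i\le(1-\delta)CMx^\beta y^{r-1}\le(1-\delta)h.\]

If $k^\beta\ge\log n$, then $h\ge Ck\log n$, and \eqref{chern} yields $\PP(Z\ge h)\le e^{-\delta^2h/2}\le n^{-2k}$.

If $k^\beta<\log n$, we use $\mu\le k^r\max_i\theta_i=O((\log n)^{r/\beta}n^{-\delta/p})$. For large $n$ this gives $e\mu/h\le n^{-\delta/(2p)}$. Since $h\ge Ck$, \eqref{chern} again yields $\PP(Z\ge h)\le n^{-2k}$.

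There are at most $n^k$ sets of order $k$. Thus the probability that some set spans too many edges is at most $\sum_{k\ge1}n^{-k}=o(1)$.
\end{proof}

The expected degree of $i\in L$ is $\theta_i\binom{|R|}{r-1}=\Omega(n^\beta)$. By \eqref{chern}, with probability $1-o(1)$ every $i\in L$ has at least $1-\delta$ times its expected degree. For large $n$ we also have $(r-1)!\binom{|R|}{r-1}\ge(1-\delta)^rn^{r-1}$. Therefore there is an $\cF_C$-free outcome $G$ with
\[d(i)\ge(1-\delta)^{r+2}\beta MC\,n^{r-1}i^{-1/p}\quad\text{for every }i\in L.\]
We raise this to the power $p$ and sum over $L$. Since $\sum_{i\in L}1/i=(1-\delta)\log n-O(1)$, the lower bound follows.
\end{proof}

Above the threshold, the series given by Lemma~\ref{deg} converges. This lets us discard all but boundedly many vertices, in the spirit of \cite{G}.

An \textit{$(m,n)$-system} is an $r$-graph on a disjoint union $B\cup A$ with $|B|=m$ and $|A|=n$, in which every edge has exactly one vertex in $B$. Its \textit{value} is $\sum_{v\in B}\big(d(v)/\binom n{r-1}\big)^p$. Let $f(m,n)$ be the largest value of an $F$-free $(m,n)$-system.

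\begin{lemma}\label{red}
Under the assumptions of Theorem~\ref{super}, the limits $f(m)=\lim_{n\to\infty}f(m,n)$ and $\lambda_p(F)$ exist, and $\lambda_p(F)=\sup_mf(m)$.
\end{lemma}

\begin{proof}
We first use the averaging argument of Katona, Nemetz and Simonovits \cite{KNS}. For $n\ge r$, delete a uniformly random vertex of $A$ from an $(m,n)$-system. The expected normalized degree of each $v\in B$ equals its old normalized degree. By convexity, the expected value of the new system is at least the old value. Hence $f(m,n-1)\ge f(m,n)$, and $f(m)$ exists.

Let $g(n)=\ex_p(n,F)/\binom n{r-1}^p$. Considering $(m,n-m)$-systems, we see that $\liminf g(n)\ge f(m)$ for every $m$.

Now fix $\varepsilon>0$. Lemma~\ref{deg} applies to all $F$-free $r$-graphs $G$, with $\beta=1-1/q$ and a constant $C$ independent of $G$. It gives $d_i^p\le(C')^pi^{-p/q}n^{p(r-1)}$. As $p>q$, there is $m=m(\varepsilon)$ such that $\sum_{i>m}d_i^p\le\varepsilon\binom n{r-1}^p$ for all large $n$. Let $B$ consist of the $m$ vertices of largest degree, and keep only the edges with exactly one vertex in $B$. We obtain an $F$-free $(m,n-m)$-system, and each degree in $B$ has dropped by at most $mn^{r-2}$. Thus $\limsup g(n)\le f(m)+\varepsilon$, which proves the lemma.
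\end{proof}

\begin{proof}[Proof of Theorem \ref{super}]
In a copy of $F$ inside a system, the vertices that lie in $B$ form a cross-cut. Hence the complete $(s-1,n)$-system is $F$-free, and $\lambda_p(F)\ge s-1$.

By Lemma~\ref{red}, it remains to bound $f(m)$ for a fixed $m$. For each $n$, take an $F$-free $(m,n)$-system of largest value, always with the same set $B$. For an $(r-1)$-subset $e$ of $A$, let $N(e)$ be the set of vertices $v\in B$ such that $e\cup\{v\}$ is an edge. We pass to a subsequence along which the distribution of $N(e)$, for uniformly random $e$, converges. Let $N$ be a random subset of $B$ with the limit distribution. Then
\[f(m)=\sum_{v\in B}\PP(v\in N)^p.\]

First observe that $|N|\le t-1$ with probability 1. Otherwise some $t$-subset of $B$ is contained in $N(e)$ for $\Omega(n^{r-1})$ sets $e$. By Theorem~\ref{erdos}, these sets contain a complete $(r-1)$-partite $(r-1)$-graph with parts of order $|V(F)|$. Together with the $t$ vertices, it gives a copy of $F$.

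Fix a cross-cut $S$ of order $s$ and an $r$-partition $V_1,\dots,V_r$ of $F$, numbered so that $S\cap V_1\ne\emptyset$. Given a tuple $(y_1,\dots,y_r)$ of distinct vertices of $A$, let $e_j=\{y_i:i\ne j\}$. We call the tuple \textit{good} if there is an injection $\varphi:S\to B$ such that $\varphi(w)\in N(e_j)$ for every $j$ and every $w\in S\cap V_j$.

\begin{clm}\label{good}
There are $o(n^r)$ good tuples.
\end{clm}

\begin{proof}[Proof of Claim]
Otherwise, for infinitely many $n$, the same injection $\varphi$ works for $\Omega(n^r)$ tuples. View these tuples as the edges of an $r$-partite $r$-graph on $r$ disjoint copies of $A$. By Theorem~\ref{erdos}, there are sets $Y_1,\dots,Y_r\subseteq A$ of order $|V(F)|$ such that $\varphi$ works for every tuple in $Y_1\times\dots\times Y_r$. These sets are disjoint, because the entries of each tuple are distinct.

Map $S$ by $\varphi$, and map each $V_j\setminus S$ injectively into $Y_j$. An edge of $F$ has exactly one vertex $w$ in $S$, say $w\in V_j$. Its other vertices are mapped into the sets $Y_i$ with $i\ne j$, one into each, so their images form an edge with $\varphi(w)$. We have found a copy of $F$, a contradiction.
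\end{proof}

If $|N(e_1)|\ge s$ and $|N(e_j)|\ge s-1$ for all $j\ge2$, then the tuple is good. Indeed, we can choose $\varphi$ greedily, leaving a vertex of $S\cap V_1$ to the end. Let $z=\PP(|N|\ge s)$ and $u=\PP(|N|\le s-2)$. We claim that
\begin{equation}\label{zu}
z\le\pi_r\quad\text{and}\quad z\le(r-1)u.
\end{equation}
If $z>\pi_r$, then by Theorem~\ref{sat} the sets $e$ with $|N(e)|\ge s$ form $\Omega(n^r)$ copies of $K_r^{r-1}$. Each copy gives a good tuple, contrary to Claim~\ref{good}. For the second inequality, choose a tuple uniformly at random, so that each $e_j$ is uniformly distributed. If $|N(e_1)|\ge s$, then either the tuple is good or $|N(e_j)|\le s-2$ for some $j\ge2$. The union bound and Claim~\ref{good} give $z\le(r-1)u$.

For $v\in B$, let
\[a_v=\PP\big(v\in N\bigm| |N|\ge s\big),\qquad b_v=\PP\big(v\in N\bigm| |N|<s\big),\]
where we put $a_v=0$ if $z=0$. Then $\PP(v\in N)=za_v+(1-z)b_v$. The function
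\[(a,b)\mapsto(za+(1-z)b)^p-z^pa-(1-z^p)b\]
is convex and is at most 0 at the four corners of the unit square. Hence it is at most 0 on the whole square. Since $\sum_va_v\le t-1$, we obtain
\begin{equation}\label{conv}
f(m)\le(t-1)z^p+(1-z^p)\sum_{v\in B}b_v.
\end{equation}
The last sum is the expectation of $|N|$ conditioned on $|N|<s$, so it is at most $s-1-u/(1-z)$. Using $1-z^p\ge1-z$ and \eqref{zu}, we get
\[f(m)\le s-1+(t-s)z^p-u\le s-1+(t-s)z^p-\frac z{r-1}.\]
The right-hand side is convex in $z$, so its maximum on $[0,\pi_r]$ is attained at an endpoint. This is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Take disjoint sets $Y=\{y_1,\dots,y_r\}$ and $W=\{w_1,\dots,w_r\}$, and for each ordered pair $i\ne j$ take a set $Z_{ij}$ of $k$ new vertices. The edges of $F$ are
\[E_j=(Y\setminus\{y_j\})\cup\{w_j\}\quad\text{and}\quad(E_j\setminus\{y_i\})\cup\{x\}\quad(i\ne j,\ x\in Z_{ij}).\]
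The sets $V_i=\{y_i,w_i\}\cup\bigcup_{j\ne i}Z_{ij}$ form an $r$-partition, and each has $t>r$ vertices.

Let $S$ be a cross-cut. Since $r\ge3$, any two vertices of $Y$ lie in a common edge, so $|S\cap Y|\le1$. If $S\cap Y=\emptyset$, then $S=W$. If $y_i\in S$, then $w_i\in S$ and $w_j\notin S$ for $j\ne i$. This forces $Z_{ij}\subseteq S$ for all $j\ne i$, so $V_i\subseteq S$. Thus $W$ is the only cross-cut with fewer than $t$ vertices. It is not a class of an $r$-partition, since $Y$ meets every class. Hence $\tind(F)=r$ and $\tpart(F)=t$.

The bound on $\ex(n,F)$ follows from the usual greedy embedding. An $n$-vertex $r$-graph with more than $|V(F)|\binom n{r-1}$ edges has a non-empty subgraph in which every $(r-1)$-set lies either in no edge or in more than $|V(F)|$ edges. In this subgraph we map $Y$ onto an edge. Then we embed the vertices of $W$ and of the sets $Z_{ij}$ one by one. Therefore $\ex(n,F)=O(n^{r-1})$, and Theorem~\ref{super} applies with $q=1$.

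For the lower bound, take a largest $K_r^{r-1}$-free $(r-1)$-graph $H$ on an $n$-set $A$. Let $|B|=t-1$ and take all edges $e\cup\{v\}$ with $e\in E(H)$ and $v\in B$. In a copy of $F$, the vertices in $B$ would be exactly those of $W$. Then $Y$ would span a $K_r^{r-1}$ in $H$, which is impossible. So this system is $F$-free, and $\lambda_p(F)\ge(t-1)\pi_r^p$.

It remains to prove the upper bound for $r=3$. We use the notation of the previous proof with $S=W$. Call a triangle in $A$ \textit{rich} if its three pairs $e$, in some order, have $|N(e)|$ at least 1, 2 and 3. Since $W$ has one vertex in each class, a rich triangle gives a good tuple. Hence there are $o(n^3)$ rich triangles. Give a pair $e$ the weight $\omega(e)=|N(e)|$ if $|N(e)|\le2$, and $\omega(e)=4$ otherwise. The next claim is a weighted relative of the multicolour Mantel theorem in \cite{KSSV}, and we prove it by the method of Motzkin and Straus \cite{MS}.

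\begin{clm}
If $h\ge2$ vertices of $A$ span no rich triangle, then the average weight of their pairs is at most $2h/(h-1)$.
\end{clm}

\begin{proof}[Proof of Claim]
For a probability vector $x$ on these vertices, let $Q(x)=\sum_{i\ne j}\omega(ij)x_ix_j$, summed over ordered pairs. It suffices to show that $Q\le2$, since the uniform vector then gives the claim.

Take a maximizer $x$ with smallest support. Any two vertices $i,j$ in the support have $\omega(ij)>0$. Otherwise $Q$ would change linearly when mass is moved between $i$ and $j$, and we could shrink the support. By maximality, $\sum_{j\ne i}\omega(ij)x_j=Q(x)$ for every $i$ in the support.

If no pair in the support has weight 4, then $Q(x)\le2$. If $\omega(ij)=4$ for such a pair, then every other vertex $l$ in the support has $\omega(il)=\omega(jl)=1$, as there is no rich triangle. Adding the equations for $i$ and $j$, we get $2Q(x)=4(x_i+x_j)+2(1-x_i-x_j)\le4$.
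\end{proof}

For fixed $h$, a random $h$-subset of $A$ spans no rich triangle with probability $1-o(1)$. Letting first $n$ and then $h$ tend to infinity, we obtain
\[4z+(1-z)\sum_{v\in B}b_v\le2.\]
In particular, $z\le1/2$. By convexity, $(1-x^p)/(1-x)$ is increasing on $[0,1)$. Therefore \eqref{conv} gives
\[f(m)\le(t-1)z^p+2(1-2z)\frac{1-z^p}{1-z}\le(2z)^p\cdot(t-1)2^{-p}+\big(1-(2z)^p\big)\cdot2.\]
This is at most $\max\{2,(t-1)2^{-p}\}$, which matches the two lower bounds on $\lambda_p(F)$.
\end{proof}

\section{Concluding remarks}

We do not know whether the logarithm can be omitted for every fixed finite family. However, Theorem~\ref{crit} shows that the constant in such a bound cannot depend only on $r$, $p$ and the constant in the bound on the Tur\'an number. Fix a large $C$. Let $\cF^{(n)}$ consist of a matching with $n$ edges and of the members of $\cF_C$ with at most $(rn)^{1/\beta}$ vertices. An $N$-vertex $r$-graph without this matching has at most $rnN^{r-1}$ edges, so $\ex(N,\cF^{(n)})\le CN^{r-1/p}$ for every $N$. On the other hand, $\ex_p(n,\cF^{(n)})\ge\ex_p(n,\cF_C)=\Omega(n^{p(r-1)}\log n)$.

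\smallskip

For a single graph $F$, a power saving in the unbalanced problem removes the logarithm. Suppose that $\ex(n,F)=O(n^{1+\beta})$ with $\beta=1-1/p$. Suppose also that for some $\delta>0$, every $F$-free bipartite graph with parts of order $m\le n$ has $O(m^{\beta+\delta}n^{1-\delta}+n)$ edges. Then $D(m)$ obeys the same bound in every $n$-vertex $F$-free graph. Summing $d_m^p\le(D(m)/m)^p$, we get $\ex_p(n,F)=O(n^p)$. Naor and Verstra\"ete \cite{NV} proved such a bound for $F=C_{2k}$ and $\beta=1/k$, with $\delta=1/2$ for even $k$ and $\delta=(k-1)/(2k)$ for odd $k$. Hence $\ex_{k/(k-1)}(n,C_{2k})=O(n^{k/(k-1)})$ for every $k\ge2$, which extends the result of \cite{GLMP} on $C_6$.

\smallskip

Finally, an explicit formula for $\lambda_p(F)$ in the whole range $p>q$ seems out of reach. For the hypergraphs of Theorem~\ref{example}, our bounds show that $\lambda_p(F)/t\to\pi_r^p$ as $t\to\infty$. So determining these limits for $r=4$ and any one $p>1$ would solve Tur\'an's problem on the density of the tetrahedron $K_4^3$. It would still be interesting to decide whether these hypergraphs satisfy $\lambda_p(F)=\max\{r-1,(t-1)\pi_r^p\}$ for every $r$.

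\begin{thebibliography}{99}

\bibitem{AS} N. Alon and C. Shikhelman, Many $T$ copies in $H$-free graphs, \textit{J. Combin. Theory Ser. B} \textbf{121} (2016), 146--172.

\bibitem{CY} Y. Caro and R. Yuster, A Tur\'an type problem concerning the powers of the degrees of a graph, \textit{Electron. J. Combin.} \textbf{7} (2000), R47.

\bibitem{CL} F. Chung and L. Lu, Connected components in random graphs with given expected degree sequences, \textit{Ann. Comb.} \textbf{6} (2002), 125--145.

\bibitem{E} P. Erd\H os, On extremal problems of graphs and generalized graphs, \textit{Israel J. Math.} \textbf{2} (1964), 183--190.

\bibitem{ES} P. Erd\H os and M. Simonovits, Supersaturated graphs and hypergraphs, \textit{Combinatorica} \textbf{3} (1983), 181--192.

\bibitem{FF} P. Frankl and Z. F\"uredi, Exact solution of some Tur\'an-type problems, \textit{J. Combin. Theory Ser. A} \textbf{45} (1987), 226--262.

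\bibitem{FK} Z. F\"uredi and A. K\"undgen, Moments of graphs in monotone families, \textit{J. Graph Theory} \textbf{51} (2006), 37--48.

\bibitem{GLMP} J. Gao, X. Liu, J. Ma and O. Pikhurko, Phase transition of degenerate Tur\'an problems in $p$-norms, arXiv:2411.15579.

\bibitem{G} D. Gerbner, On the extremal graphs in generalized Tur\'an problems, arXiv preprint, 2022.

\bibitem{HLL} P. Hu, T. Lan and H. Liu, On degree powers in the degenerate Tur\'an problem, arXiv:2608.08838.

\bibitem{KNS} G. Katona, T. Nemetz and M. Simonovits, On a problem of Tur\'an in the theory of graphs, \textit{Mat. Lapok} \textbf{15} (1964), 228--238.

\bibitem{KSSV} P. Keevash, M. Saks, B. Sudakov and J. Verstra\"ete, Multicolour Tur\'an problems, \textit{Adv. in Appl. Math.} \textbf{33} (2004), 238--262.

\bibitem{MS} T. S. Motzkin and E. G. Straus, Maxima for graphs and a new proof of a theorem of Tur\'an, \textit{Canad. J. Math.} \textbf{17} (1965), 533--540.

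\bibitem{NV} A. Naor and J. Verstra\"ete, A note on bipartite graphs without $2k$-cycles, \textit{Combin. Probab. Comput.} \textbf{14} (2005), 845--849.

\bibitem{PRS} L. Pyber, V. R\"odl and E. Szemer\'edi, Dense graphs without 3-regular subgraphs, \textit{J. Combin. Theory Ser. B} \textbf{63} (1995), 41--54.

\end{thebibliography}

\end{document}
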